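\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\l}{\lambda}
\renewcommand{\t}{\tau}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\de}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
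\newcommand{\cV}{\mathcal V}

\begin{document}

\title[From parallel slabs to lattices of near-spheres]
{Multiply-periodic hypersurfaces with constant nonlocal mean curvature: from parallel slabs to lattices of near-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multiply-periodic hypersurfaces of $\R^N$ with constant nonlocal mean curvature. Minlend, Niang and Thiam found a local branch of them, bifurcating from a stack of slabs with large vertical period. For every $N\ge2$, every order $\a\in(0,1)$ and every vertical period at least $N$ times the horizontal one, we continue this branch to a connected family that ends in lattices of small near-spheres. On the way, the topology changes through isolated singular points. We also find the exact range of vertical periods for which the local branch exists, and we show that near the end of this range the branch closes up into a loop.
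\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $N\ge2$ and $\a\in(0,1)$. If the boundary of an open set $E\subset\R^N$ is of class $C^{1,\b}$, $\b>\a$, near a point $x\in\de E$, its nonlocal mean curvature (NMC) at $x$ is
\begin{equation}\label{eq:NMC}
H_E(x):=PV\int_{\R^N}\frac{1_{E^c}(y)-1_E(y)}{|x-y|^{N+\a}}\,dy .
\end{equation}
We call $E$ a CNMC set if $H_E$ is constant on $\de E$. The quantity \eqref{eq:NMC} goes back to Caffarelli and Souganidis \cite{CS} and to Caffarelli, Roquejoffre and Savin \cite{CRS}. It is the first variation of the fractional perimeter.

A nonempty bounded open CNMC set with smooth boundary is a ball. This was shown by Cabr\'e, Fall, Sol\`a-Morales and Weth \cite{CFSW} and by Ciraolo, Figalli, Maggi and Novaga \cite{CFMN}. Unbounded examples with one period have been obtained by local bifurcation from bands and cylinders \cite{CFSW,CFW1,Bru,AB} and by minimization \cite{DDDV,CCM,AB}. The present paper links two perturbative families with several periods: the perturbed slabs of Minlend, Niang and Thiam \cite{MNT}, and the near-sphere lattices of Cabr\'e, Fall and Weth \cite{CFW2}. We first describe them.

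Write $x=(s,x_N)\in\R^{N-1}\times\R$. For $\t\ge0$ put
$$
\ell:=\frac1{2\t}\in(0,\infty],\qquad \sL:=2\pi\Z^{N-1}\times2\ell\Z ,
$$
where $2\ell\Z=\{0\}$ if $\ell=\infty$. To a $2\pi\Z^{N-1}$-periodic function $u$ with $0<u<\ell$ we associate the set
$$
E_u^\t:=\{(s,x_N):|x_N|<u(s)\}+2\ell\Z\,e_N .
$$
Constant functions $u\equiv\l$ give CNMC sets, which we call \emph{slabs}. Fix $\b\in(\a,1)$. Let $X\subset C^{1,\b}(\R^{N-1})$ and $Y\subset C^{0,\b-\a}(\R^{N-1})$ consist of the functions that are $2\pi$-periodic and even in each variable, and symmetric under permutations of the variables. Set
$$
\ov v(s):=\cos s_1+\dots+\cos s_{N-1}.
$$
The main theorem of \cite{MNT} gives, for sufficiently small $\t$ and $|b|$, CNMC sets $E^\t_u$ with $u=\l_b+b\,\ov v+\dots$ close to a particular slab.

For a function $\vp$ on the unit sphere $S$, let $S_\vp=\{(1+\vp(\theta))\theta:\theta\in S\}$. By \cite[Theorem 1.1]{CFW2}, for large $r$ there are even functions $\vp_r$, tending to $0$ in $C^{1,\b}(S)$ as $r\to\infty$, such that $S_{\vp_r}+r\sL$ has the same constant NMC as $S$. They depend continuously on $r$. Any other such family, continuous or not, agrees with $\vp_r$ for large $r$. For small $\rho$ we denote by $\cB_\rho$ the union of the near-balls bounded by $\rho S_{\vp_{1/\rho}}+\sL$. Its NMC is $H_{B_\rho}=\rho^{-\a}H_{B_1}$.

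Our first result determines for which $\t$ the branch of \cite{MNT} exists.

\begin{theorem}\label{th:local}
Let $N\ge2$ and $0<\a<\b<1$. There is a number $\t_c>\frac1{2\pi}$, depending only on $\a$, with the following properties.
\begin{itemize}
\item[(i)] For every $\t\in[0,\t_c)$ there are $\l_*\in(0,\ell/2)$, $b_0>0$ and a smooth curve
$$
(-b_0,b_0)\to X,\qquad b\mapsto w_b=\l_b+b(\ov v+v_b),\qquad \l_0=\l_*,\quad v_0=0,
$$
with $\l_b\in\R$ and $v_b$ orthogonal to $1$ and $\ov v$, such that every $E^\t_{w_b}$ is a CNMC set. It contains all nonconstant $u\in X$ near $\l_*$ for which $E_u^\t$ is a CNMC set. If $\t>0$, then $\ell-w_{-b}$ is a curve of the same kind through $\ell-\l_*$.
\item[(ii)] Let $\t\ge0$ and let $E^\t_{u_n}$ be CNMC sets, with $u_n=\l_n+b_n(\ov v+o(1))$ in $X$, $\l_n\to\l\in(0,\ell)$ and $0\ne b_n\to0$. Then $\t<\t_c$ and $\l\in\{\l_*,\ell-\l_*\}$.
\item[(iii)] If $\t<\t_c$ is close enough to $\t_c$, the two curves in {\rm(i)} are arcs of one smooth closed curve in $X$. This loop contains all nonconstant solutions in some neighbourhood of it.
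\end{itemize}
\end{theorem}

To follow the branch globally we must leave the class of graphs. For $0\le k\le N-1$ let
$$
P_k:=(\underbrace{\pi,\dots,\pi}_{k},0,\dots,0)\in\R^N ,
$$
and let $\cV_k$ be the orbit of $P_k$ under permutations of $s$ and translations by $\sL$. This discrete set consists of the centres of the $k$-dimensional faces of the horizontal cubical grids with vertices in $\sL$. Our main result reads as follows.

\begin{theorem}\label{th:main}
Let $N\ge2$, $\a\in(0,1)$ and $0\le\t\le\frac1{2\pi N}$. There are a family $\cC$ of nonempty open subsets of $\R^N$, connected for the topology of $L^1_{loc}$, and a continuous function $h:\cC\to\R$ with the following properties.
\begin{itemize}
\item[(i)] Every $E\in\cC$ is $\sL$-periodic, even in each variable and symmetric under permutations of $s$. Its boundary is a $C^\infty$ hypersurface with $H_E\equiv h(E)$, except possibly on one of the sets $\cV_1,\dots,\cV_{N-1}$. Convergence in $\cC$ implies that the boundaries converge locally in Hausdorff distance, and smoothly away from the singular points of the limit.
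\item[(ii)] The only slab in $\cC$ is $E^\t_{\l_*}$. For some $b_1>0$, the half-branch $\{E^\t_{w_b}:0\le b<b_1\}$ is a neighbourhood of it in $\cC$.
\item[(iii)] For some $\rho_0>0$, the members of $\cC$ with $h>H_{B_{\rho_0}}$ are exactly the near-sphere lattices $\cB_\rho$, $0<\rho<\rho_0$. The remaining members form a compact set.
\item[(iv)] For each $k\in\{1,\dots,N-1\}$, some member of $\cC$ has singular set equal to $\cV_k$. For each $k\in\{1,\dots,N-2\}$, some $E\in\cC$ is smooth and satisfies $P_k\in E$, $P_{k+1}\notin\ov E$.
\end{itemize}
\end{theorem}

The half-branch $b\le0$ is obtained by translating by $P_{N-1}$. The smooth sets in (iv) contain the $k$-dimensional skeleton of the grid and have a hole through each $(k+1)$-dimensional face. In $\R^3$ they are perforated lamellae, and they give nonlocal counterparts of Lawson's doubly periodic surface of constant mean curvature \cite{Law}.

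\begin{corollary}\label{cor}
For every $\a\in(0,1)$ there is a smooth connected embedded surface in $\R^3$ with positive constant NMC which lies between two parallel planes, is invariant under $2\pi\Z^2\times\{0\}$, and has genus two in the quotient.
\end{corollary}

By Theorem \ref{th:local}(iii), the conclusion of Theorem \ref{th:main} is false for $\t$ close to $\t_c$, so some restriction on $\t$ is necessary. We do not claim that $\frac1{2\pi N}$ is the optimal bound, and we do not determine the global behaviour of the branch between the two regimes. Nor do we know whether $\cC$ is a curve away from its two ends.

The proof of Theorem \ref{th:main} starts from the spheres. We truncate the kernel and add a small forcing term. The equation then becomes a fixed point problem, with the volume as parameter, on a compact convex set of monotone functions. This formulation is insensitive to changes of topology. We prove estimates that are uniform in the truncation, and so obtain a continuum of CNMC sets. A stability inequality shows that its members of small volume are near-sphere lattices. Finally, reflections in diagonal hyperplanes show that the continuum can reach large volumes only through a slab.

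Several ideas are borrowed. The fixed point map is a volume-preserving step of threshold dynamics, whose relation with the NMC was found in \cite{CS}. The use of a component of the normal as a positive supersolution of the Jacobi operator, in order to bound the gradient, is due in the nonlocal setting to Cabr\'e and Cozzi \cite{CC}. We combine it with De Giorgi's iteration, and then use Fall's regularity theorem \cite{Fall} for Lipschitz graphs. The diagonal reflections are a form of Alexandrov's moving planes. Global continuation is mentioned as a further question in \cite[Section 5]{MNT} and, for Delaunay cylinders, in \cite{CFW2}. A commented-out passage in the arXiv source of \cite{MNT} suggests lattices of perturbed spheres as the limiting configuration.

Section \ref{s:op} collects formulas for the NMC operator and its kernel. Section \ref{s:lin} treats the linearized operator and proves Theorem \ref{th:local}. Section \ref{s:proof} derives Theorem \ref{th:main} and Corollary \ref{cor} from three uniform estimates, which are established in Section \ref{s:reg}.

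\section{The NMC operator of perturbed slabs}\label{s:op}

Let $K(z):=|z|^{-N-\a}$ and let $G_t$ be the heat kernel of $\R^N$. Then
$$
K=\int_0^\infty G_t\,d\omega(t),\qquad d\omega(t):=c_{N,\a}\,t^{-1-\a/2}\,dt,\quad c_{N,\a}>0.
$$
For $a\in(0,\infty]$ let $\vt^a_t$ be the heat kernel of $\R/2a\Z$, viewed as an even function on $\R$. The function $-(\vt^a_t)'$ is a positive solution of the heat equation on $(0,a)$ and vanishes at the ends. Together with Hopf's lemma, this gives
\begin{equation}\label{eq:theta}
(\vt^a_t)'<0\ \text{ on }(0,a),\qquad (\vt^a_t)''(0)<0<(\vt^a_t)''(a)\ \text{ if }a<\infty .
\end{equation}

\subsection{The NMC operator}
Put $H(u)(s):=H_{E^\t_u}(s,u(s))$ and
$$
\Phi(y,\z):=\sum_{p\in2\ell\Z}K(y,\z+p),\qquad (y,\z)\in\R^{N-1}\times\R .
$$

\begin{lemma}\label{lem:H}
The map $H$ is of class $C^\infty$ from the set of $2\pi\Z^{N-1}$-periodic $u\in C^{1,\b}$ with $0<u<\ell$ into $C^{0,\b-\a}$, and
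\begin{align}
H(u)(s)&=2PV\!\int_{\R^{N-1}}\Big(\int_0^{u(s)-u(r)}+\int_{u(s)+u(r)}^{\ell}\Big)\Phi(s-r,\z)\,d\z\,dr,\label{eq:H}\\
DH(u)[w](s)&=2PV\!\int_{\R^{N-1}}(w(s)-w(r))\,\Phi(s-r,u(s)-u(r))\,dr\notag\\
&\quad-2\int_{\R^{N-1}}(w(s)+w(r))\,\Phi(s-r,u(s)+u(r))\,dr.\label{eq:DH}
\end{align}
For finite $\ell$, the map is jointly smooth in $(\ell,u)$, and $H(\ell-u)=-H(u)$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:H} follows by integrating \eqref{eq:NMC} along vertical lines. It gives the last identity, because $\Phi(y,\cdot)$ is even about $0$ and about $\ell$. For $\ell=\infty$, smoothness and \eqref{eq:DH} are \cite[Proposition 3.1]{MNT}. For finite $\ell$, the other layers add the term
$$
-2\sum_{q\ne0}\int_{\R^{N-1}}\int_{u(s)-u(s-y)}^{u(s)+u(s-y)}K(y,\z+2\ell q)\,d\z\,dy .
$$
Here $\z$ stays in a compact subset of $(-2\ell,2\ell)$. So the kernel and each of its derivatives in $(\z,\ell)$ are $O((|y|+|q|)^{-N-\a})$, and we may differentiate under the sum and the integral.
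\end{proof}

\subsection{A cone preserved by the heat flow}
Put $\ell_1=\dots=\ell_{N-1}=\pi$, $\ell_N=\ell$ and
$$
Q:=\{x\in\R^N:0\le x_i\le\ell_i\text{ for all }i\},\qquad S_j:=\{x\in\R^N:0<x_j<\ell_j\}.
$$
We call a bounded function \emph{monotone} if it is even and $2\ell_i$-periodic in each $x_i$, and nonincreasing in each variable on $Q$. A set is monotone if its characteristic function is. A \emph{vertex} is a point with $x_i\in\ell_i\Z$ for all $i$. If $f$ is monotone, then $-\de_j(G_t*f)$ solves the heat equation in $S_j$, with zero boundary values and nonnegative initial datum. Hence $G_t*f$ is monotone, and
\begin{equation}\label{eq:strict}
\de_j(G_t*f)<0\ \text{ in }S_j\quad\text{unless $f$ is independent of $x_j$.}
\end{equation}

Let $\pi\le\ell<\infty$ and write $x=(x_1,x'',x_N)$. We denote by $\cK$ the convex cone of monotone functions which are symmetric under permutations of $s$ and satisfy, for each $c\in[0,\ell-\pi]$,
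\begin{equation}\label{eq:refl}
f(x_1,x'',x_N)\ge f(x_N-c,x'',x_1+c)\quad\text{for a.e.\ $x$ with }0<x_N-c<x_1<\pi .
\end{equation}
The reflection in \eqref{eq:refl} does not decrease $|x|$ in this region. Therefore $1_{B_\rho+\sL}\in\cK$ for $\rho\le1$.

\begin{lemma}\label{lem:cone}
If $f\in\cK$, then $G_t*f\in\cK$ for all $t>0$. Moreover, for $\pi\le\ell\le\infty$,
\begin{equation}\label{eq:thetaineq}
\vt^\pi_t(\pi)\,\vt^\ell_t(c)\ge\vt^\pi_t(0)\,\vt^\ell_t(c+\pi)\qquad\text{for }0\le c\le\ell-\pi .
\end{equation}
\end{lemma}

\begin{proof}
Let $U=G_t*f$ and $W(x)=U(x)-U(x_N-c,x'',x_1+c)$. Then $W$ solves the heat equation in the prism $0<x_N-c<x_1<\pi$. It is periodic in $x''$ and vanishes on the side $x_N-c=x_1$. We have $\de_1U=0$ for $x_1\in\{0,\pi\}$. So the outer normal derivative of $W$ equals $-\de_NU(x_1,x'',c)$ on the side $x_N=c$, and $-\de_NU(x_N-c,x'',c+\pi)$ on the side $x_1=\pi$. Both are nonnegative. Multiplying the equation by the negative part $W_-$, we see that $\int W_-^2$, taken over a period, is nonincreasing in $t$. It tends to $0$ as $t\to0$, so $W\ge0$.

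For \eqref{eq:thetaineq}, apply this with $N=2$ and $f=|B_\rho|^{-1}1_{B_\rho+\sL}$ at the point $(\pi,c)$, and let $\rho\to0$. The case $\ell=\infty$ follows by letting $\ell\to\infty$.
\end{proof}

\section{Properties of the linearized NMC operator}\label{s:lin}

\subsection{A maximum principle for the linearized operator}

\begin{lemma}\label{lem:max}
Let $\pi\le\ell\le\infty$. Let $u$ and $w\not\equiv0$ be smooth and $2\pi\Z^{N-1}$-periodic, with $u$ even and $w$ odd in $s_1$, and assume that $\frac\pi2\le u\le\ell-\frac\pi2$. Then $DH(u)[w]>0$ at every maximum point of $w$.

In particular, if $u\in X$ is smooth, $\frac\pi2\le u\le\ell-\frac\pi2$ and $H(u)$ is constant, then $u$ is constant.
\end{lemma}

\begin{proof}
Let $w(s)=M=\max|w|$. After a reflection we may assume that $0<s_1<\pi$. For $r=(r_1,r'')$ put $d=|u(s)-u(r)|$ and $D=\operatorname{dist}(u(s)+u(r),2\ell\Z)$. The bounds on $u$ give $d+\pi\le D\le\ell$. With $g_t$ the heat kernel of $\R^{N-2}$, let
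$$
k(a,\z):=\sum_{n\in\Z}\Phi\big((a+2\pi n,s''-r''),\z\big)=\int_0^\infty\vt^\pi_t(a)\,\vt^\ell_t(\z)\,g_t(s''-r'')\,d\omega(t).
$$
By \eqref{eq:DH} and the symmetries, $\frac12DH(u)[w](s)$ is the integral over $\{0<r_1<\pi\}$ of
$$
(M-w(r))\big[k(s_1-r_1,d)-k(s_1+r_1,D)\big]+(M+w(r))\big[k(s_1+r_1,d)-k(s_1-r_1,D)\big].
$$
The first bracket is positive by \eqref{eq:theta}, since $|s_1-r_1|\le\operatorname{dist}(s_1+r_1,2\pi\Z)$ and $d<D$. The second is positive for $r_1\ne s_1$, since \eqref{eq:theta} and \eqref{eq:thetaineq} give
$$
k(s_1+r_1,d)\ge k(\pi,d)\ge k(0,d+\pi)\ge k(0,D)>k(s_1-r_1,D).
$$
This proves the first claim. If $H(u)$ is constant, then $DH(u)[\de_1u]=0$ by translation invariance. Hence $\de_1u\equiv0$, and $u\in X$ is constant.
\end{proof}

\subsection{The linearized operator at constant functions}
By \eqref{eq:DH}, $DH(\l)$ multiplies $e^{ik\cdot s}$, $k\in\Z^{N-1}$, by $\sigma(\ell,\l,|k|)$, where
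\begin{equation}\label{eq:sigma}
\sigma(\ell,\l,R):=2\int_0^\infty\Big[(1-e^{-tR^2})\,\vt^\ell_t(0)-(1+e^{-tR^2})\,\vt^\ell_t(2\l)\Big]d\omega(t).
\end{equation}
We have $\de_R\sigma>0$ for $R>0$. Also $\sigma<0$ at $R=0$, and $\sigma\to\infty$ as $R\to\infty$. We may therefore define $\ell_c>0$ and $\t_c$ by
$$
\sigma(1,\tfrac12,\ell_c)=0,\qquad \t_c:=\frac1{2\ell_c}.
$$
These numbers depend only on $\a$, since $N$ enters \eqref{eq:sigma} only through the factor $c_{N,\a}$.

\begin{lemma}\label{lem:sigma}
If $\ell>\ell_c$, then $\sigma(\ell,\cdot,1)$ has exactly one zero $\l_*$ in $(0,\ell/2)$, and $\de_\l\sigma>0$ there. Its only other zero in $(0,\ell)$ is $\ell-\l_*$, for finite $\ell$. If $\ell=\ell_c$ the only zero is $\ell/2$, and if $\ell<\ell_c$ there is none. Moreover $\ell_c<\pi$, and $\l_*<\pi/2$ whenever $\ell\ge\pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, $\de_\l\sigma>0$ on $(0,\ell/2)$. Moreover $\sigma\to-\infty$ as $\l\to0$. If $\ell=\infty$, then $\sigma(\ell,\l,1)>0$ for large $\l$. If $\ell<\infty$, then $\sigma$ is symmetric about $\l=\ell/2$, and by scaling
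\begin{equation}\label{eq:scale}
\sigma(\ell,\ell/2,1)=\ell^{-1-\a}\sigma(1,\tfrac12,\ell),
\end{equation}
which has the sign of $\ell-\ell_c$. Finally, Lemma \ref{lem:max} with $u\equiv\pi/2$ and $w=\sin s_1$ gives $\sigma(\ell,\pi/2,1)>0$ for $\ell\ge\pi$.
\end{proof}

Let $X_0\subset X$ and $Y_0\subset Y$ be the subspaces of functions with zero mean. The operator $DH(\l)$ is the sum of a positive multiple of $(-\Delta)^{(1+\a)/2}$, a multiple of the identity, and a convolution with an integrable kernel. The first term is an isomorphism $X_0\to Y_0$ by the Schauder estimates \cite{Sil}, and the others are compact. So $DH(\l):X_0\to Y_0$ is a Fredholm operator of index zero.

\begin{lemma}\label{lem:nec}
Let $u_n\to\l\in(0,\ell)$ in $X$, where $u_n$ is nonconstant and $H(u_n)$ is constant. Assume that $u_n$ is nonincreasing in $s_1\in[0,\pi]$, or that it is as in Theorem \ref{th:local}(ii). Then $\sigma(\ell,\l,1)=0$.
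\end{lemma}

\begin{proof}
Subtract the mean from $u_n$ and normalize, to get $\vp_n\in X_0$ of norm one. Since $H$ is smooth and maps constants to constants, $DH(\l)\vp_n\to0$ in $Y_0$. By the Fredholm property, a subsequence converges in $X$ to some $\vp\ne0$ in the kernel. Under either assumption, the Fourier coefficient of $\cos s_1$ in $\vp$ is nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{th:local}}
For $\vp\in X_0$, let $F(\l,\vp)$ be the projection of $H(\l+\vp)$ on $Y_0$. Then $F(\l,0)=0$. If $\ell>\ell_c$, the kernel of $D_\vp F(\l_*,0)$ is spanned by $\ov v$, and its range is the orthogonal complement of $\ov v$ in $Y_0$. Since $\de_\l\sigma(\ell,\l_*,1)\ne0$, the theorem of Crandall and Rabinowitz \cite{CR} gives the curve in (i) and its local uniqueness. The second curve comes from $H(\ell-u)=-H(u)$. Lemmas \ref{lem:sigma} and \ref{lem:nec} give (ii) when $\ell\ne\ell_c$.

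It remains to describe the solutions near $(\ell,u)=(\ell_c,\ell_c/2)$. Write $u=\ell/2+a+b\ov v+\vp$, with $\vp$ orthogonal to $1$ and $\ov v$. By the implicit function theorem, the component of $H(u)$ orthogonal to $1$ and $\ov v$ vanishes for a unique small $\vp=\vp(\ell,a,b)$. This function is smooth, and $\vp=\de_b\vp=0$ at $b=0$. Thus $H(u)$ is constant exactly when $\vp=\vp(\ell,a,b)$ and
$$
g(\ell,a,b):=\int_{[-\pi,\pi]^{N-1}}H(u)\,\ov v\,ds=0 .
$$
Translation by $(\pi,\dots,\pi)$ shows that $g$ is odd in $b$. The identity $H(\ell-u)=-H(u)$ shows that $g$ and $\vp$ are odd in $(a,b)$. Hence $g=b\gamma$, where $\gamma$ is smooth and even in each of $a$ and $b$. Moreover $\gamma(\ell,a,0)=\sigma(\ell,\ell/2+a,1)\|\ov v\|^2_{L^2}$. By \eqref{eq:theta}, \eqref{eq:sigma} and \eqref{eq:scale},
$$
\gamma=0,\qquad\de_\ell\gamma>0,\qquad\de_a^2\gamma<0\qquad\text{at }(\ell_c,0,0).
$$

We claim that also $\de_b^2\gamma<0$ there. The function $\vp(\ell_c,0,b)$ is $O(b^3)$ and orthogonal to $\ov v$, so it contributes $O(b^4)$ to $g$. Put $\delta_\pm=\ov v(s)\pm\ov v(s-y)$. Symmetrizing \eqref{eq:H}, we find
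$$
g(\ell_c,0,b)=\iint\Big[\delta_-\int_0^{b\delta_-}\Phi(y,\z)\,d\z-\delta_+\int_0^{b\delta_+}\Phi(y,\ell_c+\z)\,d\z\Big]dy\,ds+O(b^4),
$$
with $y\in\R^{N-1}$ and $s\in[-\pi,\pi]^{N-1}$. The coefficient of $b^3$ is the absolutely convergent integral
$$
\frac16\iint\big[\delta_-^4\,\de_\z^2\Phi(y,0)-\delta_+^4\,\de_\z^2\Phi(y,\ell_c)\big]dy\,ds .
$$
It is negative by \eqref{eq:theta}, because $\Phi(y,\cdot)$ is a positive superposition of the functions $\vt^\ell_t$. This proves the claim.

Consequently $\{\gamma=0\}$ is locally a graph $\ell=\ell_c+q(a,b)$, where $q$ has a nondegenerate minimum $q(0,0)=0$. For $\ell=\ell_c$ there is no nearby solution with $b\ne0$, which completes (ii). For $\ell-\ell_c>0$ small, the Morse lemma shows that $\{q=\ell-\ell_c\}$ is a smooth closed curve. It meets $b=0$ at the two zeros of $\sigma(\ell,\ell/2+a,1)$. This proves (iii).\qed

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

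\subsection{The regularized problem}
For $0<\e\le1$ put
$$
K_\e:=\int_{\e^2}^\infty G_t\,d\omega(t),\qquad H^\e_E:=K_\e*(1_{E^c}-1_E)=\|K_\e\|_{L^1}-2K_\e*1_E .
$$
The kernel $K_\e$ is smooth, radial, and integrable together with its derivatives. It increases to $K$ as $\e\downarrow0$, and $K_\e(z)\ge c\max(|z|,\e)^{-N-\a}$. If $B$ is a ball and $\Pi\supset B$ is the half-space tangent to it at $x$, then
\begin{equation}\label{eq:ball}
H^\e_B(x)=2\int_{\Pi\setminus B}K_\e(x-y)\,dy\le H_B .
\end{equation}

In order to rescale, we allow arbitrary half-periods $\ell_1,\dots,\ell_N\in[\pi,\infty)$ in this subsection and in Section \ref{s:reg}. A monotone open set $E\ne\emptyset,\R^N$ is an \emph{$(\e,h)$-solution} if
$$
E=\{H^\e_E-\psi<h\}
$$
for some smooth monotone $\psi$ with $|\psi|\le\e$, $|\nabla\psi|\le\e$ and $\de_j\psi<0$ in $S_j$ for every $j$. A \emph{limit solution} with constant $h$ is an $L^1_{loc}$ limit of $(\e_n,h_n)$-solutions, where $\e_n\to0$, $h_n\to h\in\R$, and the half-periods converge in $[\pi,\infty]$. If $E$ is an $(\e,h)$-solution and $\e\le\rho\le1$, then $E/\rho$ is an $(\e/\rho,\rho^\a h)$-solution. We put $r(E):=\operatorname{dist}(0,\R^N\setminus E)$.

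The next three propositions are proved in Section \ref{s:reg}. In them $\Lambda\ge1$ is given, and the constants depend only on $N$, $\a$ and $\Lambda$ unless stated otherwise.

\begin{proposition}\label{p:dens}
There are $A\ge1$ and $c>0$ with the following property. If $E$ is an $(\e,h)$-solution, $x\in\de E$, $A\e\le\rho\le1$ and $|h|\le\Lambda\rho^{-\a}$, then
$$
|B_\rho(x)\cap E|\ge c\rho^N\qquad\text{and}\qquad|B_\rho(x)\setminus E|\ge c\rho^N .
$$
\end{proposition}

We represent a limit solution $E=\lim E_n$ by the open set of points near which $1_E=1$ a.e. The density estimates have the usual consequences. They hold for $E$, so that $|\de E|=0$. The boundaries $\de E_n$ converge to $\de E$ locally in Hausdorff distance. For large $n$, a given compact subset of $E$ lies in $E_n$, and a given compact subset of $\R^N\setminus\ov E$ misses $\ov{E_n}$. In particular, $E$ and $\ov E$ are monotone. The same convergence properties hold along any $L^1_{loc}$ convergent sequence of limit solutions with bounded constants.

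\begin{proposition}\label{p:reg}
Let $E$ be a limit solution with constant $h$. Let $p\in\de E$, $\rho\le1$, $\gamma>0$ and $j$ satisfy
$$
B_{8\rho}(p)\subset S_j,\qquad|h|\le\Lambda\rho^{-\a},\qquad-\de_j(K_\rho*1_E)\ge\gamma\rho^{-1-\a}\ \text{ in }B_{4\rho}(p).
$$
Then, in $B_{c\rho}(p)$, the set $E$ is the subgraph in the direction $e_j$ of a smooth function $g$ with $|D^kg|\le C_k\rho^{1-k}$ for all $k\ge1$, and $H_E=h$ on this graph. The constants $c$ and $C_k$ may also depend on $\gamma$.
\end{proposition}

\begin{proposition}\label{p:small}
There are $A,M\ge1$ and $r_0>0$ with the following property. If $E$ is an $(\e,h)$-solution with $A\e\le r(E)\le r_0$ and $|h|\le\Lambda r(E)^{-\a}$, then $E\cap Q\subset B_{Mr(E)}$.
\end{proposition}

\subsection{A continuum of solutions}
We return to the half-periods $\pi,\dots,\pi,\ell$, and assume from now on that $\ell\ge N\pi$. Let
$$
m(E):=\pi^{1-N}|E\cap Q|,\qquad m_0:=(N-\tfrac12)\pi\le\ell-\tfrac\pi2 .
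$$
Thus $m(E)$ is the mean height of $E$. A \emph{continuum} is a nonempty compact connected metric space. We use the continuation principle of Leray, Schauder and Browder \cite{LS,Bro}: if $\cA$ is a nonempty compact convex subset of a Banach space and $T:\cA\times[0,m_0]\to\cA$ is continuous, then $\{(f,m):T(f,m)=f\}$ contains a continuum that projects onto $[0,m_0]$.

\begin{lemma}\label{lem:cont}
Let $N\pi\le\ell<\infty$ and $0<\e\le1$. There is a continuum $\Gamma_\e\subset L^1(Q)$ of monotone sets, with $m(\Gamma_\e)=[0,m_0]$, whose nonempty members $E$ are $(\e,h)$-solutions for some $h$. They satisfy $E\cap Q\subset\{x_N<2N\pi\}$ and
\begin{gather}
(0,z)\in E,\ \ (N-1)\pi<z\le\ell\quad\Longrightarrow\quad(\pi,\dots,\pi,z-(N-1)\pi)\in E,\label{eq:osc}\\
r(E)\ge c\,m(E),\qquad -C\le h\le C\,r(E)^{-\a},\label{eq:hb}
\end{gather}
where $c,C>0$ depend only on $N$ and $\a$.
\end{lemma}

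\begin{proof}
The convex set $\cA=\{f\in\cK:0\le f\le1\}$ is closed in $L^1(Q)$ and bounded in $BV$, hence compact. Let $\psi=\e\,G_1*1_{B_1+\sL}$, and put $V_f=2K_\e*f+\psi$ for $f\in\cA$. By Lemma \ref{lem:cone} and \eqref{eq:strict}, $V_f\in\cK$ and $\de_jV_f<0$ in $S_j$. In particular, the level sets of $V_f$ are null. For $m\in[0,m_0]$, let $T(f,m)\in\cA$ be the characteristic function of the superlevel set $\{V_f>\theta\}$ with mean height $m$.

If $(f_n,m_n)\to(f,m)$, then $V_{f_n}\to V_f$ uniformly, and a subsequence of the levels converges. Since the limiting level set is null, $T(f_n,m_n)\to T(f,m)$. So $T$ is continuous, and the continuation principle gives $\Gamma_\e$. A nonzero fixed point is the characteristic function of an $(\e,h)$-solution $E=\{V_f>\theta\}$.

By \eqref{eq:refl}, $V_f(\pi,x'',c)\ge V_f(0,x'',c+\pi)$ for $0\le c\le\ell-\pi$. Using this once in each horizontal variable gives \eqref{eq:osc}. The conclusion of \eqref{eq:osc} implies $z-(N-1)\pi\le m(E)\le m_0$, whence the height bound.

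Because of the height bound, $E\cap Q$ contains a point whose coordinates are all at least $c\,m(E)$. Monotonicity then gives $r(E)\ge c\,m(E)$. On $\de E$ we have $H^\e_E=h+\psi$. Applying \eqref{eq:ball} at a point where $B_{r(E)}\subset E$ touches $\de E$, we get the upper bound for $h$. The complement of $E$ occupies volume at least $\pi^N/2$ in $[0,\pi]^{N-1}\times[0,N\pi]$, so by monotonicity it contains a ball of radius $c$. Moving this ball until it touches $\de E$ gives the lower bound.
\end{proof}

Take $\e_n=1/n$. If $\t=0$, apply Lemma \ref{lem:cont} with $N\pi+n$ in place of $\ell$. All the $\Gamma_{\e_n}$ lie in the $L^1$-compact space of monotone subsets of $Q\cap\{x_N\le2N\pi\}$. A subsequence therefore converges in Hausdorff distance to a continuum $\Gamma$, with
$$
\emptyset\in\Gamma,\qquad m(\Gamma)=[0,m_0].
$$
We extend its members by symmetry to $\sL$-periodic sets. By \eqref{eq:hb}, each nonempty $E\in\Gamma$ is a limit solution. It satisfies \eqref{eq:hb}, and $\ov E$ satisfies \eqref{eq:osc}. By Proposition \ref{p:small},
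\begin{equation}\label{eq:conf}
E\cap Q\subset\ov{B_{Mr(E)}}\qquad\text{if }r(E)<r_0 .
\end{equation}

\begin{lemma}\label{lem:Gamma}
Let $E\in\Gamma\setminus\{\emptyset\}$. Away from the vertices, $\de E$ is smooth and $H_E$ equals a constant $h(E)$. If $E$ is not a slab, its outer normal satisfies $\nu_j>0$ on $\de E\cap S_j$ for every $j$. If $E_n\to E$ in $\Gamma$, then $\de E_n\to\de E$ smoothly away from the vertices, and $h(E_n)\to h(E)$.
\end{lemma}

\begin{proof}
The set $E$ depends on $x_N$. For $\ell=\infty$ this follows from the height bound. For finite $\ell$, independence of $x_N$ and \eqref{eq:osc} would give $\ov E=\R^N$, contrary to $m(E)\le m_0<\ell$. If $E$ is not a slab, it also depends on every $s_i$, by the permutation symmetry.

Hence every $p\in\de E\cap Q$ other than a vertex lies in some $S_j$ such that $E$ depends on $x_j$. For any such $j$, \eqref{eq:strict} shows that Proposition \ref{p:reg} applies with suitable $\rho$ and $\gamma$. If $E_n\to E$, then $K_\rho*1_{E_n}\to K_\rho*1_E$ in $C^1_{loc}$. So the proposition applies to $E_n$ near $p$ with uniform constants, and we conclude by the Arzel\`a--Ascoli theorem.
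\end{proof}

\begin{lemma}\label{lem:balls}
On $\Gamma\setminus\{\emptyset\}$ we have $h(E)\to\infty$ if and only if $m(E)\to0$. If $h(E)$ is large enough, then $E=\cB_\rho$, where $H_{B_\rho}=h(E)$.
\end{lemma}

\begin{proof}
If $h(E)\to\infty$, then $m(E)\to0$ by \eqref{eq:hb}. Conversely, let $m(E_n)\to0$. Then $r_n:=r(E_n)\to0$, and the sets $E_n/r_n$ are limit solutions with bounded constants. By \eqref{eq:conf}, $E_n/r_n=\Omega_n+r_n^{-1}\sL$ with $B_1\subset\Omega_n\subset\ov{B_M}$. Along a subsequence, $E_n/r_n$ converges in $L^1_{loc}$ to a bounded open set $\Omega$, and $\de\Omega_n\to\de\Omega$ in Hausdorff distance. In particular $r(\Omega)=1$.

By \eqref{eq:strict} with infinite half-periods, $\de_j(K_\rho*1_\Omega)<0$ for $x_j>0$. Every $p\in\de\Omega$ has a coordinate with $|p_j|\ge N^{-1/2}$. So Proposition \ref{p:reg} applies to $E_n/r_n$ with uniform constants, and $\de\Omega_n\to\de\Omega$ smoothly. Thus $\Omega$ is a smooth bounded set with $H_\Omega\equiv\lim r_n^\a h(E_n)$. By \cite{CFSW,CFMN} it is a ball, and hence $\Omega=B_1$. It follows that $r_n^\a h(E_n)\to H_{B_1}>0$ along the whole sequence.

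Define $\rho_n$ by $H_{B_{\rho_n}}=h(E_n)$, so that $\rho_n/r_n\to1$. Then $\de(E_n/\rho_n)=S_{\tilde\vp_n}+\rho_n^{-1}\sL$, where $\tilde\vp_n$ is even and tends to $0$ in $C^{1,\b}(S)$. This hypersurface has the NMC of the unit sphere. The uniqueness statement of \cite{CFW2} recalled in the introduction gives $E_n=\cB_{\rho_n}$ for large $n$.
\end{proof}

\subsection{Completion of the proof}
\emph{Step 1: the spheres are connected to a slab.} Let $P^*:=(\pi,\dots,\pi,\pi/2)$ and
$$
\cU:=\{\emptyset\}\cup\{E\in\Gamma:\ E\text{ is not a slab and }P^*\notin\ov E\}.
$$
This set is open in $\Gamma$. At $\emptyset$ this follows from \eqref{eq:conf}, and elsewhere from the convergence of the boundaries. If $E\in\cU$, then $(0,m_0)\notin\ov E$ by \eqref{eq:osc}, so that
\begin{equation}\label{eq:low}
\ov E\cap Q\subset\{x_N<m_0\}.
\end{equation}
In particular $m<m_0$ on $\cU$, and $\cU\ne\Gamma$.

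Let $\cD$ be the closure of the component of $\cU$ that contains $\emptyset$. In a continuum, the closure of any component of a proper open subset meets the complement of that subset (the boundary bumping theorem, \cite[Chapter V]{Nad}). So $\cD\setminus\cU$ is nonempty. Let $E$ be any of its elements. As a limit of members of $\cU$, it satisfies $P^*\notin E$ and $E\cap Q\subset\{x_N\le m_0\}$.

Suppose that $E$ is not a slab. Then $P^*\in\ov E$, so $\de E\cap Q\subset\{\frac\pi2\le x_N\le m_0\}$. By Lemma \ref{lem:Gamma}, $E=E_u^\t$ with $u\in X$ smooth, $H(u)$ constant and $\frac\pi2\le u\le\ell-\frac\pi2$. This contradicts Lemma \ref{lem:max}.

Hence $E=E_\l^\t$ with $0<\l\le\pi/2$. By Lemma \ref{lem:Gamma}, the members of $\cU$ that converge to $E$ are eventually of the form $E^\t_{u_n}$, with $u_n$ nonconstant and $u_n\to\l$ in $X$. Lemmas \ref{lem:nec} and \ref{lem:sigma} give $\l=\l_*$. We have shown that
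$$
\cD\setminus\cU=\{E^\t_{\l_*}\}.
$$

\emph{Step 2: the two ends.} Put $\cC:=\cD\setminus\{\emptyset\}$. By Lemmas \ref{lem:Gamma} and \ref{lem:balls}, $h$ extends to a continuous map $\cD\to\R\cup\{+\infty\}$ with $h(\emptyset)=+\infty$. As $\cD$ is connected, $h$ takes all large values. Together with Lemma \ref{lem:balls}, this gives (iii).

Next we check that $\cC$ is connected. In a separation of $\cC$, the connected set $\{\cB_\rho:\rho<\rho_0\}$ would lie in one part. The other part would then be open and closed in $\cD$, which is impossible.

By Lemma \ref{lem:Gamma} and Theorem \ref{th:local}(i), the members of $\cC$ near $E^\t_{\l_*}$ are sets $E^\t_{w_b}$ with $|b|$ small. Monotonicity forces $b\ge0$. All small $b\ge0$ occur, since a missing value would disconnect $\cC$. This gives (ii).

\emph{Step 3: singular points and topology.} Let $E\in\cC$. Since $0\in E$, \eqref{eq:low} shows that the vertices on $\de E$ belong to $\cV_1\cup\dots\cup\cV_{N-1}$. Each of them is singular: $E$ is centrally symmetric about it, and both $E$ and its complement have positive density there.

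Suppose that $P_k\notin E$ and $P_{k+1}\in\ov E$ for some $k\le N-2$. By monotonicity, the segment $[P_k,P_{k+1}]$ lies in $\de E$. This contradicts $\nu_{k+1}>0$ at its midpoint. Hence
\begin{equation}\label{eq:cover}
P_k\in E\quad\text{or}\quad P_{k+1}\notin\ov E\qquad\text{for }0\le k\le N-2 .
\end{equation}
It follows that $\de E$ meets at most one $\cV_k$. Together with Lemma \ref{lem:Gamma}, this proves (i).

For $1\le k\le N-1$, the sets $I_k=\{E\in\cC:P_k\in E\}$ and $O_k=\{E\in\cC:P_k\notin\ov E\}$ are open and disjoint. The first contains the slab, and the second contains $\cB_\rho$ for small $\rho$. Since $\cC$ is connected, they do not cover $\cC$, so some member has $P_k\in\de E$. For $1\le k\le N-2$, the sets $I_k$ and $O_{k+1}$ cover $\cC$ by \eqref{eq:cover}, so they intersect. A member of the intersection has no vertex on its boundary. This proves (iv).\qed

\begin{proof}[Proof of Corollary \ref{cor}]
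Take $N=3$, $\t=0$ and a smooth $E\in\cC$ with $P_1\in E$ and $P_2\notin\ov E$. By Lemma \ref{lem:Gamma}, $\de E$ consists of two graphs over $\Omega=\{s:(s,0)\in E\}$, glued along $\de\Omega$. The set $\Omega$ contains the boundary of the square $[0,2\pi]^2$. Its complement in the square is star-shaped about $(\pi,\pi)$, with smooth boundary transversal to the rays, so it is a closed disc. Thus $\de E$ is connected, and its quotient is the double of a torus with a disc removed. At its highest point $E$ has a supporting half-space, so $h(E)>0$.
\end{proof}

\section{Regularity and uniform estimates}\label{s:reg}

It remains to prove Propositions \ref{p:dens}, \ref{p:reg} and \ref{p:small}. Let $E$ be an $(\e,h)$-solution. It is a superlevel set of $V=2K_\e*1_E+\psi$, and $\de_jV<0$ in $S_j$. So $\Sigma:=\de E$ is smooth away from the vertices, and its outer normal satisfies $\nu_j>0$ in $S_j$. Let $\mu$ be its surface measure. A line parallel to $e_i$ crosses $\Sigma$ at most once per half-period. Hence $\mu(B_R(x))\le CR^{N-1}(1+R)$ for all $x$ and $R$. Summing over dyadic annuli, we get
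\begin{equation}\label{eq:area}
\int K(x-y)\min\Big(1,\frac{|x-y|^2}{\rho^2}\Big)d\mu(y)\le C\rho^{-1-\a}\qquad\text{for }0<\rho\le1 .
\end{equation}

For $x,y\in S_j$, let $y^*$ be the reflection of $y$ in $\{y_j=0\}$ and put
$$
K^j_\e(x,y):=\sum_{q\in\Z}\big[K_\e(x-y-2q\ell_je_j)-K_\e(x-y^*-2q\ell_je_j)\big].
$$
This is the Dirichlet heat kernel of $S_j$, integrated against $d\omega$ over $t>\e^2$. It is therefore symmetric and decreasing in $\e$, and $0\le K^j_\e(x,y)\le K_\e(x-y)$. The series shows that, for $\rho\le1$,
\begin{equation}\label{eq:Kj}
K_\e(x-y)-K^j_\e(x,y)\le C\rho^{-N-\a}\qquad\text{if }B_\rho(x)\cup B_\rho(y)\subset S_j .
\end{equation}

At a regular point $x\in\Sigma$, put
$$
a(x):=\tfrac12|\nabla V(x)|,\qquad\kappa(x):=\frac12\int K_\e(x-y)|\nu(x)-\nu(y)|^2d\mu(y).
$$
Since $D1_E=-\nu\mu$, we have
$$
a(x)\nu(x)=\int K_\e(x-y)\nu(y)\,d\mu(y)-\tfrac12\nabla\psi(x).
$$
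We take the $j$-th component, using that $\nu_j$ is odd and periodic in $y_j$. We also take the component along $\nu(x)$. For $x\in\Sigma\cap S_j$ this gives
\begin{equation}\label{eq:Jac}
a(x)\nu_j(x)\ge\int_{S_j}K_\e^j(x,y)\nu_j(y)\,d\mu(y),\qquad a(x)\le\int K_\e(x-y)\,d\mu(y)-\kappa(x)+1 .
\end{equation}

\subsection{Proof of Proposition \ref{p:dens}}
By scaling and symmetry we may assume that $\rho=1$ and $x\in Q$. Then $|H^\e_E|\le\Lambda+1$ on $\Sigma$. The set $Q\cap B_{1/4}(x)$ contains a coordinate cube of side $2d$, where $d=d(N)>0$. Divide it into $2^N$ cubes of side $d$, and suppose that $|E\cap B_1(x)|<d^N$. Then $E$ misses the subcube with the largest coordinates, since otherwise it would contain the one with the smallest coordinates.

Move the ball inscribed in that subcube towards $x$, until it first touches $\Sigma$ at a point $z\in\ov{B_{1/4}(x)}$. Let $\Pi$ be the open half-space tangent to the ball at $z$ and disjoint from it. By \eqref{eq:ball}, for $\e\le\delta\le\frac14$,
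$$
\Lambda+1\ge H^\e_E(z)\ge-H_{B_{d/2}}+2\int_{\Pi\setminus E}K_\e(z-y)\,dy\ge-C+c\delta^{-\a}-2\delta^{-N-\a}|E\cap B_1(x)| .
$$
In the last step we kept only the region $\delta<|y-z|<\frac12$. Fix $\delta$ with $c\delta^{-\a}\ge C+\Lambda+2$, and put $A=1/\delta$. Then $|E\cap B_1(x)|\ge\delta^{N+\a}/2$. The complement is treated in the same way, with the two subcubes exchanged.\qed

\medskip
Under the same assumptions, the relative isoperimetric inequality gives
\begin{equation}\label{eq:lower}
\mu(B_\rho(x))\ge c\rho^{N-1}.
\end{equation}

\subsection{Proof of Proposition \ref{p:reg}}
By scaling we may assume that $\rho=1$. We write $B_R$ for $B_R(p)$. Let $E_n\to E$ be the approximating $(\e_n,h_n)$-solutions. In Steps 1 and 2 we work on $E_n$, with $n$ large, and omit the index.

\smallskip
\emph{Step 1: an inequality for $w:=\nu_j$.} Let $J=K^j_\e-K^j_1$. By \eqref{eq:Kj},
$$
\max\{0,K_\e(x-y)-C\}\le J(x,y)\le K(x-y)\qquad\text{for }x,y\in B_4 .
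$$
For $x\in\Sigma\cap B_3$ we have
$$
\int_{S_j}K^j_1(x,y)w(y)\,d\mu(y)=-\de_j(K_1*1_{E_n})(x)\ge\gamma/2 .
$$
Moreover, $a(x)\le\int_{B_4}J(x,y)\,d\mu(y)+C$ by \eqref{eq:area} and \eqref{eq:Jac}. The first inequality in \eqref{eq:Jac} therefore gives
$$
\cJ w(x):=\int_{B_4}J(x,y)(w(x)-w(y))\,d\mu(y)\ge\frac\gamma2-Cw(x)\qquad\text{on }\Sigma\cap B_3 .
$$
So $\cJ w\ge\gamma/4$ on $\Sigma\cap B_3\cap\{w<\theta\}$ if $\theta>0$ is small.

\smallskip
\emph{Step 2: De Giorgi's iteration.} We claim that, for some small $\theta$ depending only on $N,\a,\Lambda,\gamma$,
\begin{equation}\label{eq:DG}
\mu\big(\{w\le\theta/2\}\cap B_1\big)\le C\e^{N-1}.
\end{equation}
For $i\ge0$ let $R_i=1+2^{-i}$, $\theta_i=\theta R_i/2$ and $\mu_i=\mu(\{w<\theta_i\}\cap B_{R_i})$. Put $f=(\theta_i-w)_+$. Let $0\le\eta\le1$ be a cutoff function supported in $B_{R_i}$, equal to $1$ on $B_{R_{i+1}}$, with $|\nabla\eta|\le2^{i+2}$. Where $f\eta>0$ we have $\cJ f\le-\cJ w\le-\gamma/4$. Multiply by $f\eta^2$, integrate, and use the symmetry of $J$ and \eqref{eq:area}. With double integrals taken over $B_4\times B_4$ against $\mu\otimes\mu$, we get
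\begin{equation}\label{eq:Cacc}
\begin{aligned}
&\frac12\iint J\,\big((f\eta)(x)-(f\eta)(y)\big)^2+\frac\gamma4\int f\eta^2d\mu\\
&\qquad\le\frac12\iint J\,f(x)f(y)\big(\eta(x)-\eta(y)\big)^2\le C4^i\theta^2\mu_i .
\end{aligned}
\end{equation}
On the set that defines $\mu_{i+1}$ we have $\eta=1$ and $f\ge2^{-i-2}\theta$. So the second term of \eqref{eq:Cacc}, with $i=0$, gives $\mu_1\le C\theta\mu_0\le C\theta$.

For $i\ge1$ put $\delta_i=(2\mu_i/c)^{1/(N-1)}$, with $c$ as in \eqref{eq:lower}. These numbers are small when $\theta$ is small. Suppose that $\delta_i\ge A\e$. Then, by \eqref{eq:lower}, for each $x\in\Sigma\cap B_2$ the function $f\eta$ vanishes on a subset of $B_{\delta_i}(x)$ of measure at least $\mu_i$. On this subset $J(x,\cdot)\ge c'\delta_i^{-N-\a}$. The first term of \eqref{eq:Cacc} is thus at least $c''\delta_i^{-1-\a}\int(f\eta)^2d\mu$, and we obtain
$$
\mu_{i+1}\le C\,16^i\,\mu_i^{1+\frac{1+\a}{N-1}} .
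$$
Fix $\theta$ so small that this recursion, started from $\mu_1\le C\theta$, forces $\mu_i\to0$. Then $\delta_i\ge A\e$ cannot hold for all $i$. Hence $\mu_i\le C\e^{N-1}$ for some $i$, which proves \eqref{eq:DG}.

Let $|\xi|\le\theta/2$. In $B_1$, outside the set in \eqref{eq:DG}, we have $\nu\cdot(e_j+\xi)>0$. Letting $n\to\infty$, we find that $(e_j+\xi)\cdot D1_E\le0$ in $B_1$. Use coordinates $(x',x_j)$ centred at $p$. Then, in a cylinder $Z=B'_r\times(-\frac12,\frac12)$ with $r=r(\theta)$, the set $E$ is the subgraph of a function $g$ with $|g|\le\frac18$ and Lipschitz constant at most $2/\theta$.

\smallskip
\emph{Step 3: the limit equation.} Since the boundaries converge and $\de_jV<0$, for large $n$ the set $E_n\cap Z$ is the subgraph of a smooth function $g_n$, and $g_n\to g$ pointwise. Extend $g_n$ and $g$ by zero outside $B'_r$, and let $F_n,F\subset\R^N$ be their subgraphs. At a point $x=(x',g_n(x'))\in Z$ we have
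\begin{align*}
2\int_{\R^{N-1}}\int_0^{g_n(x')-g_n(y')}K_{\e_n}(x'-y',\z)\,d\z\,dy'&=H^{\e_n}_{F_n}(x)\\
&=h_n+\psi_n(x)+2K_{\e_n}*(1_{E_n}-1_{F_n})(x).
\end{align*}
The function $1_{E_n}-1_{F_n}$ vanishes in $Z$. So the last term converges, locally uniformly in $Z$, to $W:=2K*(1_E-1_F)$. This function is smooth in $Z$, with uniform interior bounds for all derivatives.

Multiply by $\phi\in C^\infty_c(B'_r)$, integrate and symmetrize. The inner integral is bounded by $C|x'-y'|^{1-N-\a}$, so dominated convergence gives
\begin{equation}\label{eq:weak}
\iint\big(\phi(x')-\phi(y')\big)\int_0^{g(x')-g(y')}K(x'-y',\z)\,d\z\,dx'dy'=\int\phi\,\tilde h\,dx',
\end{equation}
where $\tilde h(x')=h+W(x',g(x'))$.

We now use \cite[Theorem 1.5]{Fall}. It concerns measurable functions $g$ on $\R^{N-1}$ that are Lipschitz in a ball and satisfy \eqref{eq:weak} for all test functions in that ball. If $\tilde h$ is Lipschitz, then $g\in C^{2,\delta}$ in the interior for every $\delta<\a$. If $\tilde h\in C^{k,\delta}$ with $k\ge1$, $0<\delta<1$ and $\a+\delta\ne1$, then $g\in C^{k+1+\a+\delta}$ in the interior. The corresponding norms are bounded in terms of those of $\tilde h$ and the Lipschitz norm of $g$. In our case $\tilde h$ is as regular as $g$, so iteration gives the stated bounds. The equation then holds pointwise, that is, $H_F=h+W$. Since $H_E=H_F-W$ on the graph, we conclude that $H_E=h$.\qed

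\subsection{Proof of Proposition \ref{p:small}}
Let $r=r(E)$ and $\mathbf e=(1,\dots,1)$, and take $A$ as in Proposition \ref{p:dens}. Some point of $Q\cap\de B_r$ is not in $E$, so $r\mathbf e\notin E$. By monotonicity, every point of $E$ has a coordinate $x_i$ with $\operatorname{dist}(x_i,2\ell_i\Z)<r$.

\smallskip
\emph{Step 1: $\kappa\ge cr^{-1-\a}$ at every regular point $x\in\Sigma$.} We may assume that $x\in Q$. Then $\nu(x)$ has nonnegative components, so $\nu(x)\cdot\mathbf e\ge1$. Choose $d\in(0,5Nr]$ with $|x_i-d|>2r$ for all $i$. If $5Nr_0\le\pi$, the ball $B_r(x-d\mathbf e)$ misses $E$. By Proposition \ref{p:dens},
$$
cr^N\le\int_{B_r(x)}\big(1_E(y)-1_E(y-d\mathbf e)\big)dy\le d\int_{B_{Cr}(x)}(\nu\cdot\mathbf e)_-\,d\mu .
$$
So $\nu\cdot\mathbf e<0$ on a subset of $B_{Cr}(x)$ of measure at least $cr^{N-1}$. On this subset $|\nu-\nu(x)|\ge N^{-1/2}$ and $K_\e(x-\cdot)\ge cr^{-N-\a}$. The claim follows.

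\smallskip
\emph{Step 2: a stability inequality.} Let $\eta\in C^1_c(S_j)$. Multiply the first inequality of \eqref{eq:Jac} by $\eta^2/\nu_j$ and integrate. By the symmetry of $K^j_\e$ and the inequality of arithmetic and geometric means,
$$
\int a\eta^2d\mu\ge\iint K^j_\e(x,y)\,\eta(x)^2\frac{\nu_j(y)}{\nu_j(x)}\ge\iint K^j_\e(x,y)\,\eta(x)\eta(y).
$$
Combining this with the second inequality of \eqref{eq:Jac}, we get
\begin{equation}\label{eq:stab}
\int(\kappa-1)\eta^2d\mu\le\frac12\iint K_\e\,\big(\eta(x)-\eta(y)\big)^2+\iint(K_\e-K^j_\e)\,\eta(x)\eta(y).
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Let $R=M'r$, where $M'\ge2^N$ will be fixed below, and let $r_0$ be so small that $16R\le1$. Suppose that $E\cap Q$ contains a point with $x_j\ge8R$. Then $8Re_j\in E$, whereas the point with $j$-th coordinate $8R$ and all other coordinates $r$ is not in $E$. Hence there is $p\in\Sigma$ with $p_j=8R$, and $B_{8R}(p)\subset S_j$.

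For $\rho\le R$, apply \eqref{eq:stab} to a standard cutoff function supported in $B_{2\rho}(p)$ and equal to $1$ on $B_\rho(p)$. If $r_0$ is small, Step 1 gives $\kappa-1\ge cr^{-1-\a}$. Using \eqref{eq:area} and \eqref{eq:Kj}, we obtain
$$
\mu(B_\rho(p))\le C(r/\rho)^{1+\a}\mu(B_{2\rho}(p)).
$$
We use this for $\rho=2^{-N}R,\dots,R/2$. Together with \eqref{eq:lower}, it gives
$$
cr^{N-1}\le\mu(B_{2^{-N}R}(p))\le C(r/R)^{N(1+\a)}R^{N-1}\le\frac C{M'}\,r^{N-1},
$$
where $c$ and $C$ do not depend on $M'$. For $M'$ large this is impossible. The proposition follows with $M=8\sqrt N M'$.\qed

\end{document}
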